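# Scattering Phase Shifts of Disordered Wires: Exact Distribution and Distance to the Circular Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $2N$ phase shifts of an isotropic scattering matrix with arbitrary transmission eigenvalues, with ($\beta=1$) and without ($\beta=2$) time-reversal symmetry. Their joint distribution is obtained exactly for every $N$. For a conductance $1\ll g\le N/2$, its relative entropy with respect to the circular ensemble (COE–CUE) is at most of order $N/g$, and this order is optimal. The spacings of a disordered wire therefore have COE–CUE statistics throughout the metallic regime. When $g$ is proportional to $N$, the whole distribution approaches in total variation a Coulomb gas with an explicit modified interaction. For $\beta=2$ we calculate the form factor at finite $N$. We then obtain in closed form the crossover from one to two circular ensembles in a thick wire of any length.

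## I. INTRODUCTION

A $2N\times2N$ scattering matrix $S$ carries two natural spectra: the transmission eigenvalues $T_a$, whose sum is the conductance $g$, and the phase shifts $\theta_m$. Jalabert and Pichard [1] calculated the distribution of the $T_a$ in Dyson's circular ensembles (see also [2]). It is very different from that of a disordered wire. Their simulations nevertheless showed nearly COE–CUE phase shifts in metallic wires, and a crossover to two uncoupled ensembles in insulating ones. They left the precise form of this decoupling as an open problem.

Later progress has mostly concerned the $T_a$. The Dorokhov–Mello–Pereyra–Kumar (DMPK) equation [3] is exactly solvable for $\beta=2$ [4], and its local statistics have recently been determined rigorously from the metallic to the insulating regime [5]. The phase shifts of wires have been studied numerically and through approximate models [6]. Exact crossovers from two unitary ensembles to one are known for Gaussian or Brownian coupling [7]. That coupling, however, does not produce the transmission eigenvalues of a wire [8]. We know of no earlier derivation of the phase shift distribution of a multichannel wire.

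Here we calculate this distribution at arbitrary fixed $T_a$, Eq. (3.3). Let $f$ be its density with respect to the circular ensemble, and put $\tilde g=g(1-g/N)$. We draw three consequences.

First, for $\beta=1,2$, every $N$ and every set of $T_a$ with $\tilde g>3$,

$$
\langle f^2\rangle_C\le 2\exp\left(\frac{\pi^2N}{8(\tilde g-3)}\right),\tag{1.1}
$$

where $\langle\cdot\rangle_C$ is the COE–CUE average. As a result, all $2N$ spacings can be matched with COE–CUE spacings with a mean square relative error at most $1/(\tilde g-3)$.

Second, if $N\to\infty$ and $1-2g/N\to q\in(-1,1)$, the phase shifts approach in total variation a gas at inverse temperature $\beta$ with pair interaction

$$
u(\theta)=\sum_{n\ge1}\frac{\cos n\theta}{n(1+q^n)} .\tag{1.2}
$$

Dyson's logarithmic interaction is the case $q=0$.

Third, for $\beta=2$ and bounded $g$, the two-level form factor has the large-$N$ form

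$$
b(k)=b_{UE}(k)-\frac12\int_{y_0}^1dy\,{\rm sgn}(y)\prod_a\frac{\lambda_a+y^2}{\lambda_a+(y+2k)^2}.\tag{1.3}
$$

Here $\lambda_a=1/T_a-1$, $b_{UE}(k)=\max(1-k,0)$ and $y_0=\max(-1,1-2k)$. Its average over a wire, Eq. (6.6), solves the decoupling problem of Ref. [1] in the unitary case.

Section II defines the ensembles, and Sec. III gives the joint distribution. The three consequences are derived in Secs. IV, V and VI. Appendices A and B contain the estimates on spherical functions, and Appendix C the DMPK averages.

## II. ISOTROPIC ENSEMBLES AND λ-PARAMETERS

We use the polar decomposition

$$
S=U'\,\Gamma\,U,\qquad \Gamma=\begin{pmatrix}-\sqrt{1-T}&\sqrt T\\ \sqrt T&\sqrt{1-T}\end{pmatrix},\qquad T={\rm diag}(T_a).\tag{2.1}
$$

The matrices $U,U'$ belong to $\mathcal K=U(N)\times U(N)$, and $U'=U^{\rm T}$ when $\beta=1$. An ensemble is *isotropic* if $U$ (and, independently, $U'$ when $\beta=2$) is Haar distributed and independent of $T$. Averages at fixed $T$ are written $\langle\cdot\rangle_T$, and $\|F\|^2=\langle|F|^2\rangle_C$.

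The circular ensembles are isotropic, with [1,2]

$$
P_C(T)\propto\prod_{a<b}|T_a-T_b|^\beta\prod_aT_a^{\beta/2-1}.\tag{2.2}
$$

By a *wire* of length $L_x=sl$, with $l$ the mean free path, we mean the isotropic DMPK ensemble. Its $\lambda_a$ start from $0$ and diffuse in $s$ with generator

$$
\mathcal L=\frac{2}{\beta N+2-\beta}\sum_a|\Delta|^{-\beta}\partial_{\lambda_a}\lambda_a(1+\lambda_a)|\Delta|^{\beta}\partial_{\lambda_a},\qquad\Delta=\prod_{a<b}(\lambda_a-\lambda_b).\tag{2.3}
$$

We need two classical orthogonal families.

*Functions of the phase shifts* [9,10]. Let $\pi_\nu$ be the irreducible representation of $U(2N)$ with highest weight $\nu$ and character $\chi_\nu$.

- For $\beta=2$, put $Z_\nu=\chi_\nu/\dim\pi_\nu$ and $D_\nu=(\dim\pi_\nu)^2$.
- For $\beta=1$, put $Z_\nu(Y^{\rm T}Y)=(v_O,\pi_{2\nu}(Y)v_O)$ and $D_\nu=\dim\pi_{2\nu}$, where $v_O$ is the unit vector fixed by $O(2N)$.

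The $Z_\nu$ form a complete orthogonal system of symmetric functions of the phase shifts, with $\|Z_\nu\|^2=1/D_\nu$. Up to normalization and powers of $\det S$, they are Jack polynomials with parameter $\alpha=2/\beta$.

By the Cartan–Helgason theorem, $\pi_\nu$ has a unit $\mathcal K$-fixed vector $v_{\mathcal K}$ exactly when

$$
\nu=[\mu]\equiv(\mu_1,\dots,\mu_N,-\mu_N,\dots,-\mu_1)
$$

for a partition $\mu$. This vector is unique up to a phase.

*Functions of the $T_a$* [11]. Write $\kappa\le\mu$ if every partial sum of $\kappa$ is at most the corresponding one of $\mu$. The Jacobi polynomial $J_\mu(T)$ is the normalized real combination of symmetric monomials $m_\kappa$, $\kappa\le\mu$, that is orthogonal under (2.2) to all $m_\kappa$ with $\kappa<\mu$. Define

$$
\varphi_\mu(T)=\frac{J_\mu(T)}{J_\mu(0)}\quad(\beta=2),\qquad \varphi_\mu(T)=\frac{J_\mu(T)}{J_\mu(1)}\quad(\beta=1).\tag{2.4}
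$$

For $\beta=2$ this is the spherical function of $U(2N)/\mathcal K$ in $\pi_{[\mu]}$. For $\beta=1$, Eq. (2.2) is the law of the squared cosines of the angles between a fixed and a random $N$-plane in $\mathbb R^{2N+1}$. Hence $\varphi_\mu$ is the spherical function of that real Grassmannian, in the representation $2\mu$ of $SO(2N+1)$. In both cases the square of the denominator in (2.4) is the dimension of the representation.

## III. JOINT DISTRIBUTION OF THE PHASE SHIFTS

We show that

$$
\langle Z_{[\mu]}\rangle_T=\frac{J_\mu(0)J_\mu(T)}{D_{[\mu]}},\tag{3.1}
$$

and that every other $Z_\nu$ has zero average.

For $\beta=2$, averaging $\pi_\nu(U)$ over $\mathcal K$ gives the projector on the $\mathcal K$-fixed vectors. Thus $\langle\chi_{[\mu]}\rangle_T=\varphi_\mu(T)$, and all other characters average to zero. Since $J_\mu(0)^2=\dim\pi_{[\mu]}$, this is (3.1).

For $\beta=1$, put $T_a=\sin^2\vartheta_a$. After absorbing ${\rm diag}(i,1)$ into $U$, we have $S=Y^{\rm T}Y$ with

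$$
Y=Y_\vartheta U,\qquad Y_\vartheta=\exp\left[\frac i2\begin{pmatrix}0&\vartheta\\ \vartheta&0\end{pmatrix}\right].
$$

The average over $U$ again vanishes unless $\nu=[\mu]$, in which case

$$
\langle Z_{[\mu]}\rangle_T=\frac{\psi_\mu(Y_\vartheta)\,\overline{\psi_\mu(I)}}{D_{[\mu]}},\qquad\psi_\mu(Y)=D_{[\mu]}^{1/2}\,(v_O,\pi_{2[\mu]}(Y)v_{\mathcal K}).\tag{3.2}
$$

The function $\psi_\mu$ is invariant under $O(2N)$ on the left and $\mathcal K$ on the right. It therefore depends only on the unordered $T_a$. A Haar distributed $Y$ gives the COE, so by Schur orthogonality the $\psi_\mu$ are orthonormal under (2.2).

In a fixed basis, $Y_\vartheta$ is diagonal with entries $e^{\pm i\vartheta_a/2}$. The weights of $\pi_{2[\mu]}$ lie in the convex hull of the permutations of $2[\mu]$. Hence $\psi_\mu(Y_\vartheta)$ is a trigonometric sum in which the moduli of any $j$ frequencies add up to at most $2(\mu_1+\dots+\mu_j)$. Being a symmetric function of the $\sin^2\vartheta_a$, it is a combination of the $m_\kappa(T)$ with $\kappa\le\mu$.

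By counting dimensions, the $\psi_\kappa$ with $\kappa<\mu$ span the lower monomials. So $\psi_\mu$ equals $J_\mu$ up to a constant phase, which proves (3.1).

The $Z_{[\mu]}$ are real, and we obtain for both symmetries

$$
\boxed{\,f(\theta|T)=\sum_\mu J_\mu(0)\,J_\mu(T)\,Z_{[\mu]}(\theta)\,}\tag{3.3}
$$

The series always holds when integrated against trigonometric polynomials. It converges in $L^2$ to a density whenever its Parseval sum is finite.

Since $J_\mu(0)\neq0$ (for $\beta=1$ see Eq. (4.2)), the phase shift distribution of an isotropic ensemble determines every $\langle J_\mu(T)\rangle$. It therefore determines the distribution of the $T_a$. In particular, *the phase shifts are exactly COE–CUE if and only if the $T_a$ obey (2.2)*.

## IV. DISTANCE TO THE DYSON CIRCULAR ENSEMBLES

We estimate $f$ through Parseval's identity, in the manner of Diaconis and Shahshahani [13]:

$$
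\|f\|^2=\sum_\mu w_\mu\,\varphi_\mu(T)^2 .\tag{4.1}
$$

For $\beta=2$, $w_\mu=1$. For $\beta=1$, $w_\mu=J_\mu(0)^2J_\mu(1)^2/D_{[\mu]}$. The evaluation formula for Jacobi polynomials [11] and Weyl's dimension formula give, respectively,

$$
\left|\frac{J_\mu(0)}{J_\mu(1)}\right|=\prod_{i=1}^N\prod_{m=0}^{\mu_i-1}\frac{N-i+2m+1}{N-i+2m+2},\qquad\frac{J_\mu(1)^4}{D_{[\mu]}}=\prod_{i=1}^N\frac{2\mu_i+N-i+\frac12}{N-i+\frac12}.\tag{4.2}
$$

Thus $w_\mu$ is a product over the pairs $(i,m)$ of the factors

$$
\left(\frac{n+1}{n+2}\right)^2\frac{2n+5}{2n+1}=1+\frac1{(2n+1)(n+2)^2},\qquad n=N-i+2m .
$$

Each $n$ occurs at most $(n+2)/2$ times, so $\log w_\mu\le\sum_{n\ge0}[(2n+1)(2n+4)]^{-1}<\log2$.

In Appendix A we prove that

$$
\varphi_\mu(T)^2\le\prod_j\left(1+\frac{\mu_j}{N'}\right)^{-\gamma},\qquad N'=\frac{3\beta N}8,\quad\gamma=\frac\beta2(\tilde g-2+\beta).\tag{4.3}
$$

If $\tilde g>3$, then $\gamma>1$. Summing over the multiplicities of the parts of $\mu$ gives

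$$
\log\sum_\mu\varphi_\mu^2\le\sum_{r,n\ge1}\frac{(1+n/N')^{-r\gamma}}r\le\sum_{r\ge1}\frac{N'}{r(r\gamma-1)}\le\frac{\pi^2N'}{6(\gamma-1)}\le\frac{\pi^2N}{8(\tilde g-3)}.\tag{4.4}
$$

This establishes (1.1). By Jensen's inequality, the relative entropy $\mathcal S=\langle f\log f\rangle_C$ is at most $\log\|f\|^2$.

We now turn to the spacings, using the Prékopa–Leindler argument of Refs. [14]. Starting from a randomly chosen phase shift, list the consecutive spacings $d_1,\dots,d_{2N}$. In the circular ensemble their density on the simplex is proportional to $e^{-V}$, with

$$
V(d)=-\beta\sum_{i<j}\log\sin\tfrac12(d_i+\dots+d_{j-1}).
$$

Every term is convex. The neighbouring pairs contribute $-\beta\log\sin(d_i/2)$, and $\log x-\log\sin(x/2)$ is convex on $(0,2\pi)$. Hence $V+\beta\sum_i\log d_i$ is convex, and

$$
V(d)+V(d')-2V\!\left(\tfrac{d+d'}2\right)\ge\beta\sum_i\log\frac{(d_i+d_i')^2}{4d_id_i'}\ge c(d,d')\equiv\beta\sum_i\left(\frac{d_i-d_i'}{d_i+d_i'}\right)^2 .
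$$

Let $a,a'$ be bounded continuous functions with $a(d)+a'(d')\le c(d,d')$. The Prékopa–Leindler inequality gives $\langle e^a\rangle_C\langle e^{a'}\rangle_C\le1$. The entropy inequality and Jensen's inequality then give

$$
\langle a\rangle_T+\langle a'\rangle_C\le\mathcal S+\log\langle e^a\rangle_C+\log\langle e^{a'}\rangle_C\le\mathcal S .
$$

By Kantorovich duality, the spacings $d$ of $S$ and COE–CUE spacings $d'$ can be realized jointly with $\langle c\rangle\le\mathcal S$. Using $\tilde g\le N/4$, we find

$$
\frac1{2N}\sum_i\left\langle\left(\frac{d_i-d_i'}{d_i+d_i'}\right)^2\right\rangle\le\frac1{\tilde g-3}.\tag{4.5}
$$

The left side never exceeds 1. Averaging over a wire (Appendix C) bounds it by an absolute constant times $L_x/Nl$, for all $L_x\ge l$. Consequently, *any fixed number of consecutive spacings, measured in units of the mean spacing, has the COE–CUE limit law whenever $l\le L_x=o(Nl)$*.

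## V. QUASI-1d METALS AND A MODIFIED COULOMB GAS

Take any sequence of transmission eigenvalues with $N\to\infty$ and $1-2g/N\to q\in(-1,1)$. Put $\zeta_n={\rm Tr}\,S^n/\sqrt{\alpha n}$. We show that

$$
\|f-F_q\|\to0,\qquad F_q=\prod_{n\ge1}\frac1{1+q^n}\exp\left(\frac{q^n|\zeta_n|^2}{1+q^n}\right).\tag{5.1}
$$

Multiplying Dyson's density by $F_q$ produces the interaction (1.2).

We recall the moment argument of Ref. [15]. In the circular ensemble of dimension $M$, the Jack polynomials are orthogonal. The squared norm of the one indexed by $\kappa$ equals its value for independent standard complex Gaussian $\zeta_n$, multiplied by [9, VI (10.37)]

$$
\prod_{(i,j)\in\kappa}\frac{M+\alpha(j-1)-i+1}{M+\alpha j-i}.
$$

The polynomial vanishes if $\kappa$ has more than $M$ parts. The factor tends to 1 as $M\to\infty$, and is at most 1 because $\alpha\ge1$. Hence the $\zeta_n$ converge with all their moments to these Gaussians, and

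$$
\Big\langle\prod_n|\zeta_n|^{2m_n}\Big\rangle_C\le\prod_nm_n! .\tag{5.2}
$$

The generating function of the Laguerre polynomials $L_m$ gives

$$
F_q=\sum_{d\ge0}q^dG_d,\qquad G_d=\sum_{\sum nm_n=d}\ \prod_n(-1)^{m_n}L_{m_n}(|\zeta_n|^2).
$$

We compare $q^dG_d$ with the part $f_d(T)$ of (3.3) having $|\mu|=d$.

Let $\mathcal V_d$ be spanned by the monomials $\prod\zeta_n^{a_n}\bar\zeta_n^{b_n}$ with $\sum na_n=\sum nb_n\le d$. Their Gram matrix has a nonsingular limit. By triangularity and a dimension count, for large $N$ this space is also spanned by the $Z_\nu$ with $\sum\nu_i=0$ whose positive entries add up to at most $d$. So $\sum_{e\le d}f_e(0)$ is the element of $\mathcal V_d$ that represents the average at $T=0$.

At $T=0$ the matrix $S$ consists of two independent circular blocks. The moments of the $\zeta_n$ then tend to those of Gaussians of variance 2. On $\mathcal V_d$ this Gaussian average is represented by $\sum_{e\le d}G_e$, because

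$$
\sum_m(-1)^m\int_0^\infty L_m(x)\,x^ae^{-x}dx=\sum_{m\le a}\binom ama!=2^aa! .
$$

Inverting the Gram matrix gives $\|f_d(0)-G_d\|\to0$.

To pass from $f_d(0)$ to $f_d(T)$, each term is multiplied by $\varphi_\mu(T)/\varphi_\mu(0)$. This ratio tends to $q^d$ by Eq. (A2), and each term has norm at most $\sqrt2$. Therefore $\|f_d(T)-q^dG_d\|\to0$ for every $d$.

It remains to control the two tails. For some $\epsilon>0$ and all large $N$, Eq. (4.3) bounds $\varphi_\mu^2$ by $\prod_j(1+\mu_j/N)^{-\epsilon N}$. This bound decreases with $N$ and is summable once $\epsilon N>1$. The tail of $\sum_df_d$ is thus uniformly small.

Since $\sup_nq^n/(1+q^n)<1/2$, Eq. (5.2) bounds $F_q$ in $L^p$ for some $p>2$, uniformly in $N$. It also makes the tail of the series for $\log F_q$ uniformly small in mean. So $\|F_q-\sum_{d\le d_0}q^dG_d\|$ converges to its Gaussian value, which vanishes as $d_0\to\infty$. This proves (5.1).

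In particular,

$$
\|f\|^2\to\prod_{n\ge1}(1-q^{2n})^{-1}.\tag{5.3}
$$

For small $g/N$ the logarithm of (5.3) is asymptotic to $\pi^2N/24g$. In this regime the exponent in (1.1) is optimal up to a factor of 3.

For a wire with fixed $s>0$, $g/N\to1/(1+s)$ in probability (Appendix C). Its phase shifts therefore approach the gas (1.2) in total variation, with $q=(s-1)/(s+1)$. Every property of the phase shifts whose COE–CUE probability tends to one also has probability tending to one in the wire. For $s\ne1$ the full matrix $S$ behaves quite differently, since $g/N$ distinguishes the two ensembles. This confirms the suggestion of Ref. [1] that the main difference lies in the eigenvectors.

## VI. QUASI-1d INSULATORS: FROM ONE TO TWO CIRCULAR ENSEMBLES

In this section $\beta=2$. As in Ref. [1], the form factor is the limit of $1-\langle|{\rm Tr}\,S^n|^2\rangle/2N$ when $n/2N\to k$.

Let $\mathcal D=\{\pm\frac12,\dots,\pm(N-\frac12)\}$, and multiply the Weyl denominator $\det[e^{ih\theta_m}]_{h\in\mathcal D}$ by $|{\rm Tr}\,S^n|^2$. Each resulting term raises one exponent $h$ by $n$ and lowers one exponent $h'$ by $n$. There are three kinds of nonzero terms.

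1. The $2N$ terms with $h=h'$ reproduce the denominator.
2. The $\max(2N-n,0)$ terms with $h'=h+n$ reproduce it with a minus sign.
3. The remaining terms have $h+n>N$ and $h'-n<-N$, and give nontrivial characters.

By Sec. III, a character survives the average only if its set of exponents is symmetric about zero, that is, if $h'=-h$. Reordering the exponents then produces the sign of $h$. Hence, for all $N$, $n\ge1$ and $T$,

$$
\langle|{\rm Tr}\,S^n|^2\rangle_T=\min(n,2N)+\sum_{h\in\mathcal D,\ h+n>N}{\rm sgn}(h)\,\varphi(h+n,|h|).\tag{6.1}
$$

Here $\varphi(p,h)$ is the $\varphi_\mu$ for which the set $\{\mu_j+N-j+\frac12\}$ is $\{\frac12,\dots,N-\frac12\}$ with $h$ replaced by $p$. Appendix B gives the finite sum

$$
\varphi(p,h)=1-\frac{p^2-h^2}{N^2}\sum_{a\ge0}\sum_{b=0}^{N-1}(-1)^{a+b}s_{(a|b)}(T)\prod_{i=1}^a\frac{p^2-(N+i-\frac12)^2}{(N+i)^2}\prod_{j=1}^b\frac{(N-j+\frac12)^2-h^2}{(N-j)^2},\tag{6.2}
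$$

where $s_{(a|b)}$ is the Schur polynomial of the hook $(a+1,1^b)$. For $N=1$ and $n=2$, these formulas yield $2(1-T)^2+4T^2$, as does a direct calculation.

Appendix B also shows that $\varphi(p,h)-R(p^2/N^2,h^2/N^2)\to0$, uniformly for bounded $g$ and $p/N$, where

$$
R(X,Y)=\prod_a\frac{\lambda_a+Y}{\lambda_a+X}=\prod_a\frac{1-(1-Y)T_a}{1+(X-1)T_a}.\tag{6.3}
$$

The sum in (6.1) becomes a Riemann sum, which proves (1.3) with an error that vanishes uniformly for bounded $g$.

If all $T_a$ are small, $R$ reduces to $e^{-g(X-Y)}$. This is the weak-coupling situation of Refs. [7]. In general, $b(k)$ depends on the individual $T_a$ and not only on their sum.

For $0\le Y\le1\le X$, bounding each factor gives

$$
Y^ge^{-g(X-1)}\le R\le e^{-g(1-Y/X)} .
$$

In (1.3) we have $1-Y/X\ge\frac12\min(1,2k)$ for $y>0$, and $1-Y/X\ge1-|y|$ for $y<0$. Each sign of $y$ thus contributes at most $1/g$ to the integral. Together with the lower bound on $R$, this yields

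$$
\sup_k|b(k)-b_{UE}(k)|\le\frac1{2g},\qquad b_{UE}(\tfrac14)-b(\tfrac14)\ge\tfrac14e^{-3g}.\tag{6.4}
$$

A diverging conductance is therefore necessary for the CUE form factor.

Finally, consider a thick wire, with $N\to\infty$ at fixed $\sigma=L_x/Nl>0$. Appendix C shows that $\langle g\rangle$ stays bounded and that $\langle R\rangle\to1-(X-Y)\mathcal F_\sigma(X,Y)$, where

$$
\mathcal F_\sigma(X,Y)=\sum_{m\ge0}(2m+1)P_m(2Y-1)\int_0^\infty\! d\omega\,2\omega\tanh(\pi\omega)\,P_{-\frac12+i\omega}(2X-1)\,\frac{e^{-\sigma[\omega^2+(m+\frac12)^2]}}{\omega^2+(m+\frac12)^2}\tag{6.5}
$$

and $P_\nu$ denotes a Legendre function. This average of $R$ is known from the nonlinear $\sigma$-model [16]. Since $|\varphi|\le1$, $0\le R\le1$ and $g$ is bounded in probability, we may average (1.3). The result is

$$
\boxed{\,b(k)=b_{UE}(2k)+2k\int_{y_0}^1dy\,{\rm sgn}(y)\,(k+y)\,\mathcal F_\sigma\big((y+2k)^2,y^2\big)\,}\tag{6.6}
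$$

The first term is the form factor of two independent CUE.

For $\sigma\to\infty$, the term $m=0$ and small $\omega$ dominate (6.5). Then

$$
\mathcal F_\sigma(X,Y)\sim\langle g\rangle P_{-1/2}(2X-1),\qquad\langle g\rangle=\mathcal F_\sigma(1,1)\sim2(\pi/\sigma)^{3/2}e^{-\sigma/4}.
$$

The residual correlation between the two reflection blocks thus acquires a fixed shape in $k$. Its amplitude is the *mean* conductance, which is much larger than the typical one.

## VII. CONCLUSIONS

We have extended the calculation of Ref. [1] to an exact, invertible relation between the distributions of transmission eigenvalues and phase shifts. It explains why metallic wires have COE–CUE spacings although their transport properties are far from those of the circular ensembles. It also gives the limiting phase shift interaction and, in the unitary case, the complete decoupling curve.

Isotropy is assumed throughout, so the transverse effects found in Ref. [1] for squares and slabs are outside our scope. We have not treated $\beta=4$. For $\beta=1$, Eq. (3.3) determines the form factor at finite $g$, but we have not reduced it to a closed form like (1.3).

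## APPENDIX A: DECAY OF THE SPHERICAL FUNCTIONS

We prove (4.3) by integrating by parts in an integral representation of $\varphi_\mu$. In this appendix $\delta=2-\beta$, and $|\cdot|$ applied to a matrix is the Hilbert–Schmidt norm.

**Integral representation.** A point of the Grassmannian is represented by a reflection. Put

$$
Q_0=\begin{pmatrix}C&\sqrt{1-C^2}\\ \sqrt{1-C^2}&-C\end{pmatrix},
$$

with $C=1-2T$ for $\beta=2$ and $C=2T-1$ for $\beta=1$. For $\beta=2$, let $Q$ be a Haar random conjugate of $Q_0$ by $\mathcal K$. For $\beta=1$, let it be a Haar random conjugate of $Q_0\oplus(-1)$ by $O(N)\times O(N+1)$. We write $\mathbb E$ for this average.

For $j\le N$, define

$$
\xi_j=\frac{e_j+ie_{N+j}}{\sqrt2},\qquad\eta_j=\frac{e_j-ie_{N+j}}{\sqrt2},\qquad A_k=(\eta_i^\dagger Q\xi_j)_{i,j\le k}.
$$

As a function of $Q$, $\det A_k$ is an eigenvector of the Borel subgroup preserving the flag $\xi_1,\dots,\xi_N,\eta_N,\dots,\eta_1$ (with $e_{2N+1}$ in the middle when $\beta=1$). Its weight is $[1^k]$ for $\beta=2$ and $(2^k)$ for $\beta=1$.

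Put $m_k=\mu_k-\mu_{k+1}$, with $\mu_{N+1}=0$. Then $\prod_k(\det A_k)^{m_k}$ is a highest weight vector of the representation containing $\varphi_\mu$, and it equals 1 at the base point $C=1$. Averaging gives the compact form of Harish-Chandra's formula [17]:

$$
\varphi_\mu(T)=\mathbb E\prod_k(\det A_k)^{m_k}.\tag{A1}
$$

For fixed $k$, the entries of $A_k-({\rm tr}\,C/N)I$ have mean square $O(1/N)$. Hence, for fixed $\mu$ and uniformly in $T$,

$$
\varphi_\mu(T)-({\rm tr}\,C/N)^{|\mu|}\to0 .\tag{A2}
$$

Set $W_k=k-|A_k|^2\ge0$ and $W(\mu)=\sum_km_kW_k$, which is linear in $\mu$. Applying $x\le e^{x-1}$ to the squared singular values of $A_k$ gives $|\det A_k|^2\le e^{-W_k}$. Therefore

$$
\varphi_\mu^2\le\mathcal I(\mu)\equiv\mathbb E\,e^{-W(\mu)}.\tag{A3}
$$

**The Laplacian of $W$.** Let $\Omega$ run over an orthogonal basis, with $|\Omega|^2=2/\beta$, of $u(N)\oplus u(N)$ for $\beta=2$ or $so(N)\oplus so(N)$ for $\beta=1$. Put $\partial_\Omega Q=[\Omega,Q]$ and $\nabla^2=\sum\partial_\Omega^2$. With $\Lambda={\rm diag}(I_N,-I_N)$, every $2N\times2N$ matrix $X$ satisfies

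$$
\Phi(X)\equiv\sum_\Omega\Omega X\Omega^\dagger=\tfrac12\left[{\rm tr}X+\Lambda\,{\rm tr}(\Lambda X)-\delta(X^{\rm T}+\Lambda X^{\rm T}\Lambda)\right].
$$

Let $B$ be the upper left $2N\times2N$ block of $Q$. It is a Hermitian contraction, and is real when $\beta=1$. With $\tau=\frac12{\rm tr}\,\Lambda B$, the identity $\nabla^2B=-2(N-\delta)B+2\Phi(B)$ gives

$$
\nabla^2A_k=-2NA_k+2\tau I+\delta(A_k-A_k^\dagger).\tag{A4}
$$

Let $P=P_k$ and $P'=P_k'$ project on the first $k$ vectors $\eta_j$ and $\xi_j$, respectively. Then $P^{\rm T}=P'=\Lambda P\Lambda$ and $\Phi(P)=\Phi(P')=\frac12[k-\delta(P+P')]$. It follows that

$$
\begin{aligned}
\sum_\Omega|\partial_\Omega A_k|^2&={\rm tr}\,P'B\Phi(P)B+{\rm tr}\,\Phi(P')BPB-2\,{\rm Re}\,{\rm tr}\,P'B\Phi(PB)\\
&\le k^2-|{\rm tr}A_k|^2-{\rm tr}(PB)\,{\rm tr}(P'B)+\delta W_k .
\end{aligned}
$$

The last two terms add up to at most $NW_k$. For $\beta=1$ this holds because the two traces are equal. For $\beta=2$ it follows from $|PBP|^2\le W_k$, $|P'BP'|^2\le W_k$ and the Cauchy–Schwarz inequality.

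Put $z={\rm tr}A_k/k$, so that $|z|\le1$. Combining the last bound with (A4) and $k\le N$, we get

$$
\nabla^2W_k\ge2k\left(N+N|z|^2-2\tau\,{\rm Re}\,z\right)-4\delta k-6NW_k\ge2k\left(N-\frac{\tau^2}N\right)-4\delta k-6NW_k .
$$

We have $|\tau|\le N$. For $\beta=2$, $\tau={\rm tr}\,C$, while for $\beta=1$, $\tau={\rm tr}\,C+\frac12(1+Q_{2N+1,2N+1})$. Since $N-({\rm tr}\,C)^2/N=4\tilde g$, it follows that $N-\tau^2/N\ge4\tilde g-2\delta$. Summing over $k$ gives

$$
\nabla^2W(\mu)\ge8(\tilde g-\delta)|\mu|-6NW(\mu).\tag{A5}
$$

**The gradient of $W$.** Let $F_k=QP_k'Q$. The $P_k$ and the $F_k$ are increasing families of projectors, and

$$
W_k=|P_k(1-F_k)|^2=|(1-P_k)F_k|^2 .
$$

Differentiation gives $\partial_\Omega W_k=-{\rm tr}\,\Omega(H_k+H_k')$, where $H_k=[F_k,P_k]$ and $H_k'=[QP_kQ,P_k']$. For $k\le j$, write $H_j=[1-F_j,1-P_j]$ and use $F_k(1-F_j)=P_k(1-P_j)=0$. This yields

$$
{\rm tr}\,H_k^\dagger H_j=-2\,{\rm Re}\,{\rm tr}\,P_k(1-F_j)(1-P_j)F_k\le2W_k .
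$$

Hence $|\sum m_kH_k|^2\le2\sum_{j,k}m_jm_kW_{\min(j,k)}=2W(\mu^2)$, where $\mu^2=(\mu_j^2)$. The same bound holds for the $H_k'$. Bessel's inequality then gives

$$
\sum_\Omega(\partial_\Omega W(\mu))^2\le\frac{16}\beta W(\mu^2).\tag{A6}
$$

**Integration.** Equations (A5) and (A6) hold for all real $\mu_1\ge\dots\ge\mu_N\ge0$. Invariance of the Haar measure implies $\mathbb E\,\nabla^2e^{-W}=0$, so

$$
\mathbb E\left[e^{-W(\mu)}\,W\!\left(6N\mu+\tfrac{16}\beta\mu^2\right)\right]\ge8(\tilde g-\delta)|\mu|\,\mathcal I(\mu).
$$

Consider the flow $\dot\mu_j=6N\mu_j+16\mu_j^2/\beta$. It preserves the ordering and tends to $0$ as $t\to-\infty$. Along it,

$$
\frac d{dt}\log\mathcal I\le-8(\tilde g-\delta)|\mu|=-\gamma\frac d{dt}\sum_j\log\left(1+\frac{\mu_j}{N'}\right).
$$

Integrating from $t=-\infty$, where $\mathcal I=1$, and using (A3) proves (4.3).

## APPENDIX B: THE FUNCTIONS φ(p,h)

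Let $\ell_r(x)=P_r(1-2x)$. For $\beta=2$, the Berezin–Karpelevich formula states that $\varphi_\mu$ is proportional to $\det[\ell_{\mu_j+N-j}(T_a)]/\det[\ell_{N-j}(T_a)]$.

Put $r=p-\frac12$ and $m=h-\frac12$. By Cramer's rule, $\varphi(p,h)$ is proportional to the coefficient of $\ell_m$ in the remainder of $\ell_r$ modulo $\prod_a(x-T_a)$.

Write $\ell_r=\sum_kc_kx^k$, and let $d_k$ be the coefficient of $\ell_m$ in $x^k$:

$$
c_k=\frac{(-1)^k(r+k)!}{(r-k)!\,k!^2},\qquad d_k=\frac{(-1)^m(2m+1)\,k!^2}{(k-m)!\,(k+m+1)!}.
$$

These satisfy

$$
k^2c_k=-[p^2-(k-\tfrac12)^2]c_{k-1},\qquad k^2d_{k-1}=[(k+\tfrac12)^2-h^2]d_k.\tag{B1}
$$

The remainder of $x^{N+a}$ is $\sum_b(-1)^bs_{(a|b)}(T)x^{N-1-b}$, again by Cramer's rule. The required coefficient is therefore

$$
\sum_{k<N}c_kd_k+\sum_{a,b}(-1)^bc_{N+a}\,d_{N-1-b}\,s_{(a|b)}(T).
$$

By (B1), $(k+1)^2c_{k+1}d_k-k^2c_kd_{k-1}=-(p^2-h^2)c_kd_k$. The first sum thus telescopes to $-N^2c_Nd_{N-1}/(p^2-h^2)$. Dividing by this value and iterating (B1) gives (6.2).

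For the large-$N$ limit we use a positivity argument, as in the work of Okounkov and Olshanski [18], where such product limits appear. Suppose $g\le g_0$ and $p\le x_0N$. Write $T_a=\sin^2\vartheta_a$ with $0\le\vartheta_a\le\pi/2$, so that $\sum\vartheta_a^2\le\pi^2g_0/4$. Replace $T_a$ by $T_a(t)=\sin^2(t\vartheta_a)$ with $t$ complex.

The two products in (6.2) are bounded by $x_0^{2a}$ and $2^b$, and $|s_{(a|b)}|\le(\sum_c|T_c(t)|)^{a+b+1}$. So (6.2) is geometrically dominated on a disc $|t|\le\epsilon$, with $\epsilon$ depending only on $g_0$ and $x_0$. Termwise comparison with

$$
R(X,Y)=1-(X-Y)\sum_{a,b}(1-X)^a(Y-1)^bs_{(a|b)}
$$

shows that $\varphi-R\to0$ on this disc.

As a function of $t$, $\varphi$ is a diagonal matrix element of a one-parameter unitary group. It is therefore a trigonometric sum with nonnegative coefficients, and $|\varphi(t)|\le\varphi(i\,{\rm Im}\,t)$. This bounds it uniformly on the strip $|{\rm Im}\,t|<\epsilon$.

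For small $\epsilon$, $R$ is also uniformly bounded on the part $|{\rm Re}\,t|<2$ of this strip. Indeed, $\sum|T_a(t)|$ is bounded there and ${\rm Re}\,T_a(t)\ge-\sinh^2(\epsilon\pi/2)$. Vitali's theorem gives $\varphi-R\to0$ at $t=1$. This holds along every admissible sequence of $T,p,h$, so the convergence is uniform.

## APPENDIX C: AVERAGES OVER THE DMPK ENSEMBLE

**Conductance.** From (2.3),

$$
dg=-\frac{\beta g^2+(2-\beta)\sum T_a^2}{\beta N+2-\beta}\,ds+d\mathcal M,\qquad d[\mathcal M]=\frac{4\sum T_a^2(1-T_a)}{\beta N+2-\beta}\,ds\le\frac{4g}N\,ds,
$$

where $\mathcal M$ is a martingale. The drift of $g/N$ is $-(g/N)^2+O(1/N)$. At fixed $s$, Gronwall's lemma gives the known limit $g/N\to1/(1+s)$ [19], with mean square error $O(N^{-2})$.

For $s\ge1$ we have $g(s)\le g(1)+\mathcal M(s)-\mathcal M(1)$. Chebyshev's inequality then gives ${\rm Prob}(g>3N/4)=O(s/N^2)$. Moreover, $\mathcal L(1+g)^{-1}\le3/N$, so $\langle(1+g)^{-1}\rangle\le(1+3s)/N$.

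Since $\tilde g\ge g/4$ when $g\le3N/4$, the average of $1/\max(1,\tilde g-3)$ is $O(s/N)$. This is the estimate used in Sec. IV.

**The average of $R$ for $\beta=2$.** We derive (6.5) directly from (2.3). Put

$$
\mathsf D=\partial_\lambda\lambda(1+\lambda)\partial_\lambda,\qquad\mathsf L_X=\partial_XX(X-1)\partial_X,\qquad\mathsf L_Y=\partial_YY(1-Y)\partial_Y .
$$

Then $N\mathcal L=\Delta^{-1}(\sum_a\mathsf D_a-E_0)\Delta$, with $E_0=\sum_{j<N}j(j+1)$.

Up to a sign, $\Delta R/(X-Y)$ is the determinant of the functions $1,\lambda,\dots,\lambda^{N-1},(\lambda+X)^{-1}$ at the points $\lambda_1,\dots,\lambda_N,-Y$. The operator $\mathsf D$ acts triangularly on the polynomials, with trace $E_0$. It acts on $(\lambda+X)^{-1}$ as $\mathsf L_X$, and it becomes $-\mathsf L_Y$ at $\lambda=-Y$.

Hence $N\mathcal L$ acts on $R/(X-Y)$ as $\mathsf L_X+\mathsf L_Y$. Both operators annihilate $1/(X-Y)$. The function $F=(1-R)/(X-Y)$ therefore satisfies

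$$
\partial_\sigma\langle F\rangle=(\mathsf L_X+\mathsf L_Y)\langle F\rangle,\qquad\langle F\rangle_{\sigma=0}=\frac{1-(Y/X)^N}{X-Y}.
$$

For $0\le Y\le1\le X$, $F$ is smooth, $0\le F\le g$, and $F(1,1)=g$. The equation is the radial heat equation on the product of the hyperbolic plane and the sphere, where bounded solutions are unique.

Let $h_t(X)$ and $j_t(Y)$ be the heat kernels of $\mathsf L_X$ and $\mathsf L_Y$ issued from 1:

$$
h_t=\int_0^\infty d\omega\,2\omega\tanh(\pi\omega)P_{-\frac12+i\omega}(2X-1)e^{-(\omega^2+\frac14)t},\qquad j_t=\sum_m(2m+1)P_m(2Y-1)e^{-m(m+1)t}.
$$

The hyperbolic resolvent is $\int_0^\infty e^{-m(m+1)t}h_t\,dt=2Q_m(2X-1)$, with $Q_m$ the Legendre function of the second kind. Heine's expansion $\sum(2m+1)Q_m(x)P_m(y)=1/(x-y)$ then gives

$$
\int_0^\infty h_tj_t\,dt=\frac1{X-Y}.
$$

As $N\to\infty$, the initial condition increases to this function. By monotone convergence and the semigroup property, $\langle F\rangle$ increases to $\int_\sigma^\infty h_tj_t\,dt$, which is (6.5). At $X=Y=1$ this also bounds $\langle g\rangle$ uniformly in $N$.
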